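\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vre}{\varepsilon}
\newcommand{\sbf}{\mathbf{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Lacunary sequences and the Peres--Schlag logarithm]
{Lacunary sequences, coverings, and\\ the Peres--Schlag logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_k)$ be an increasing sequence of positive integers which at least
doubles every $M$ terms. Y.\ Peres and W.\ Schlag proved in 2010 that for some
real $\theta$ all the numbers $n_k\theta$ stay at distance at least
$c/(M\log M)$ from $\Z$, whereas the obstruction coming from Dirichlet's
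theorem is of order $1/M$. We show that the logarithm cannot be removed, and
that the optimal bound is asymptotic to $1/(2eM\log_2M)$. The logarithm
persists when doubling is replaced by growth by a factor polynomially close
to $1$. As an application, for every $a>0$ the order $\vre/\log(1/\vre)$ is
optimal for sequences which grow at rate $1+\vre$ over every stretch of at
least $\vre^{-a}$ terms.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x$ to the nearest
integer. For $S\subset\N$ put
\begin{equation}\label{eq:kappaS}
\kappa(S)=\sup_{\theta\in\T}\ \inf_{n\in S}\|n\theta\|\,.
\end{equation}
Erd\H{o}s \cite{E} asked whether $\kappa(S)>0$ for every lacunary sequence
$S=(n_k)$. Pollington \cite{P} and de Mathan \cite{dM} showed that this is so,
and a proof is already implicit in the work of Khintchine \cite{Kh}. In fact
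the numbers $\theta$ for which the infimum in \eqref{eq:kappaS} is positive
form a winning set for Schmidt's game \cite{S}. This is a special case of a
theorem of Broderick, Fishman and Kleinbock \cite[Theorem 1.3]{BFK}.

How large $\kappa(S)$ must be is a more delicate matter. It is of interest
because $\lceil1/\kappa(S)\rceil$ bounds the chromatic number of the distance
graph of $S$, as Katznelson observed \cite{Ka}. If $n_{k+1}/n_k\ge1+\vre$, then
$\kappa(S)\gg\vre^2/\log(1/\vre)$ by \cite{Ka}, and $\kappa(S)\gg\vre^2$ by
\cite{AM,Du}. Peres and Schlag obtained $\kappa(S)\gg\vre/\log(1/\vre)$ as a
consequence of

\begin{thm}\label{old}\cite[\S3]{PS}
There is $c>0$ such that, for all $M\ge4$, every increasing sequence $S=(n_k)$
of positive integers with $n_{k+M}>2n_k$ for all $k$ satisfies
$\kappa(S)\ge c/(M\log M)$.
\end{thm}

By Dirichlet's theorem $\kappa(\{1,\dots,M\})\le1/(M+1)$. So Theorem \ref{old}
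is sharp up to the logarithm, and \cite{PS} leaves open whether the logarithm
is needed. As far as we know, no example has been found which improves on
Dirichlet's by an unbounded factor.

In this paper we show that the logarithm in Theorem \ref{old} is needed, and we
find the best constant. Let $M\in\N$ and $Q>1$. Call a finite or infinite
nondecreasing sequence $(t_k)$ of positive numbers {\sl $(M,Q)$-lacunary\/} if
$t_{k+M}\ge Qt_k$ whenever both terms are defined. Equivalently, it is a union
of $M$ sequences whose consecutive ratios are at least $Q$. Define
\begin{equation}\label{eq:kappa}
\kappa(M,Q)=\inf\{\kappa(S):S\subset\N\text{ is $(M,Q)$-lacunary}\}\,.
\end{equation}
A finite set can be prolonged by a rapidly growing tail, so the infimum does
not change if only infinite sets are admitted.

\begin{thm}\label{sharp}
For every fixed $Q>1$,
$$
\kappa(M,Q)\sim\frac{\log Q}{2e\,M\log M}\qquad\text{as }M\to\infty\,.
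$$
\end{thm}

The lower bound is the argument of \cite{PS}, which rests on the Lov\'asz local
lemma, carried out without losses. The upper bound is the new part. It says
that in this problem the local lemma is asymptotically tight, including its
constant $e$. An analogous phenomenon for satisfiability was found by Gebauer,
Szab\'o and Tardos \cite{GST}.

\smallskip
The sequences behind Theorem \ref{sharp} consist of clusters of about $M$
nearly equal terms, with a gap of ratio $Q$ between clusters. One may suspect
that the logarithm disappears for more evenly spaced sequences. Our second
theorem shows that it survives as long as the gaps are polynomially small
in $M$.

\begin{thm}\label{uniform}
For every $A>0$ there is $C>1$ such that
$$
\frac1C\cdot\frac{Q-1}{M\log M}\le\kappa(M,Q)\le C\cdot\frac{Q-1}{M\log M}
$$
whenever $M\ge2$ and $1+M^{-A}\le Q\le2$.
\end{thm}

In terms of the growth rate $\vre$ this takes the following form.

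\begin{cor}\label{rate}
Let $0<a<1$. For all small $\vre>0$, the infimum of $\kappa(S)$ over all
increasing sequences $S=(n_k)$ of positive integers satisfying
\begin{equation}\label{eq:rate}
n_{k+l}\ge(1+\vre)^ln_k\qquad\text{for all }k\text{ and all }l\ge\vre^{-a}
\end{equation}
lies between two positive multiples, depending only on $a$, of
$\vre/\log(1/\vre)$.
\end{cor}

We do not settle the endpoint $a=0$, where \eqref{eq:rate} is imposed on
consecutive terms; see \S\ref{endpoint}.

Our argument has a parallel in the strategy of \cite{BFK}. There the terms of a lacunary
sequence are sorted into batches by size, and each batch is dealt with at its
own stage of the game, when the smaller terms are practically constant on the
current ball. For this reason each term may be given a target of its own at no
cost. We use a similar separation of scales in the opposite direction. On an
interval where $a\theta$ is practically constant, avoiding $0$ with the term
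$n+a$ amounts to avoiding the target $-a\theta$ with the term $n$. We deduce
that moving targets are no harder to avoid than the fixed target $0$
(Lemma \ref{transfer}). This leaves us free to design the targets, and we place
them so that about $\log M$ consecutive batches act at the same stage.

The lower bounds are prepared in \S\ref{avoid} and the upper bounds in
\S\ref{coverings}. All the results above are proved in \S\ref{proofs}. In
\S\ref{remarks} we show that several rotations do no better than one.

\section{Avoiding moving targets}\label{avoid}

A player in Schmidt's game keeps one interval at each stage. To obtain the best
constant one keeps all surviving intervals and controls their total length, as
in \cite{PS}. We write $|\cdot|$ for Lebesgue measure.

\begin{prop}\label{alice}
Let $0<\eta\le1$ and $0<\delta<1/2$, and put
$$
D=1+M\left\lceil\frac{\log(2/(\eta^2\delta))}{\log Q}\right\rceil.
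$$
Suppose that
\begin{equation}\label{eq:alice}
2e(1+\eta)^2\delta D\le1\,.
\end{equation}
Then for every $(M,Q)$-lacunary sequence $(t_k)$ and all real numbers $y_k$
there is $\theta\in\R$ with $\|t_k\theta-y_k\|\ge\delta$ for all $k$.
\end{prop}

\begin{proof}
Let $h_k$ be the largest number of the form $2^i$, $i\in\Z$, not exceeding
$\eta\delta/t_k$. Call the intervals $[ih_k,(i+1)h_k)$, $i\in\Z$,
{\sl $k$-cells}. Let $F_k$ be the union of the $k$-cells which meet
$\{x:\|t_kx-y_k\|<\delta\}$. Then
$$
F_k\subset\{x:\|t_kx-y_k\|\le(1+\eta)\delta\}\,,
$$
and the set on the right has period $1/t_k$. Hence, with $p=2(1+\eta)^2\delta$,
\begin{equation}\label{eq:density}
|I\cap F_k|\le p|I|\quad\text{for every interval $I$ with }
|I|\ge1/(\eta t_k)\,.
\end{equation}

Let $W_0=[0,h)$, where $h\ge1/(\eta t_1)$ is a power of $2$, and let
$W_k=W_{k-1}\smallsetminus F_k$. Since $(h_k)$ is nonincreasing, $W_k$ is a
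union of $k$-cells. If $k>D$, then $t_k\ge2t_{k-D}/(\eta^2\delta)$, so that
$$
h_{k-D}>\frac{\eta\delta}{2t_{k-D}}\ge\frac1{\eta t_k}\,.
$$
Thus \eqref{eq:density} gives $|W_{k'}\cap F_k|\le p|W_{k'}|$ for every $k$,
where $k'=\max(k-D,0)$.

We claim that $|W_k|\ge(1-1/D)|W_{k-1}|$ for all $k$. If this holds for all
smaller indices, then by \eqref{eq:alice}
$$
|W_{k-1}\cap F_k|\le p|W_{k'}|
\le p\Big(1-\frac1D\Big)^{-(D-1)}|W_{k-1}|
\le ep|W_{k-1}|\le\frac{|W_{k-1}|}D\,,
$$
which proves the claim. As $D\ge2$, every $W_k$ is nonempty. Any point in the
intersection of their closures has the required property.
\end{proof}

\section{Coverings}\label{coverings}

For $x\in\R^d$ let $\|x\|$ be the distance from $x$ to $\Z^d$ in the supremum
norm. An {\sl $(M,Q,\delta)$-covering\/} of $\R^d$ is a finite list of pairs
$(t_k,y_k)$, with positive rational {\sl frequencies\/} $t_k$ and
{\sl targets\/} $y_k\in\R^d$, such that
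\begin{itemize}
\item for every $t>0$ at most $M$ pairs have $t_k\in[t,Qt]$;
\item for every $x\in\R^d$ there is $k$ with $\|t_kx-y_k\|\le\delta$.
\end{itemize}
Frequencies may be repeated. After rescaling $x$ one can always assume that
they are integers. Only $d=1$ is needed before \S\ref{remarks}.

The first lemma removes the targets. Small perturbations of lacunary sequences,
such as $10^k+k$, are a classical source of examples in the theory of
interpolation sets \cite{GH} and of recurrence for rotations \cite{GR}. Here
the perturbations are chosen separately for each member of an open cover
of $\T$.

\begin{lem}\label{transfer}
Suppose that $\R$ has an $(M,Q,\delta)$-covering, where $\delta>0$. Then for
every $\eta>0$ there is a finite $(M,Q)$-lacunary set $S\subset\N$ such that
$\min_{n\in S}\|n\theta\|<\delta+\eta$ for all $\theta\in\T$. In particular,
$\kappa(M,Q)\le\delta$.
\end{lem}

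\begin{proof}
Let $(t_k,y_k)$, $1\le k\le s$, be the covering, with integer frequencies
$t_1\le\dots\le t_s$. Note that $t_{k+M}>Qt_k$ for $k\le s-M$. Take an integer
$N\ge1/\eta$, put $n_0=N!$, and consider the compact set
$$
X=\{\theta\in\T:\|n_0\theta\|\ge\delta\}\,.
$$
The multiples of a point $\theta_0\in X$ are either dense in $\T$ or form a
group of order greater than $N$. So there are integers $a_1,\dots,a_s$ with
$\|a_k\theta_0+y_k\|<\eta$ for all $k$, and these inequalities persist near
$\theta_0$. By compactness, $X$ is covered by open sets $U_1,\dots,U_v$ for
which there are integers $a_{i,k}$ with
\begin{equation}\label{eq:frozen}
\|a_{i,k}\theta+y_k\|<\eta\qquad(\theta\in U_i,\ 1\le k\le s)\,.
\end{equation}

For $R_i\in\N$ let $S_i=\{R_it_k+a_{i,k}:1\le k\le s\}$. Since the inequalities
$t_{k+M}>Qt_k$ are strict, $S_i$ is an $(M,Q)$-lacunary subset of $\N$ when
$R_i$ is large. Put $S_0=\{n_0\}$, and choose $R_1,\dots,R_v$ in turn, so large
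that also $\min S_i>Q\max S_{i-1}$. Then $S=S_0\cup\dots\cup S_v$ is
$(M,Q)$-lacunary.

If $\theta\notin X$, then $\|n_0\theta\|<\delta$. If $\theta\in U_i$, apply the
covering property at $x=R_i\theta$ to find $k$ with
$\|t_kR_i\theta-y_k\|\le\delta$. Together with \eqref{eq:frozen} this gives
$\|(R_it_k+a_{i,k})\theta\|<\delta+\eta$.
\end{proof}

The following simple covering already accounts for the logarithm.

\begin{lem}\label{simple}
Fix $d\in\N$ and $Q>1$, and let $B=\lfloor Q\rfloor+1$. If $\delta$ is small
and
$$
L=\left\lfloor\frac{\log(1/\delta)}{2\log B}\right\rfloor,\qquad
M\ge\frac1{L\delta^d}\,,
$$
then $\R^d$ has an $(M,Q,\delta)$-covering.
\end{lem}

\begin{proof}
For $1\le j\le L$ we have $2\delta B^j\le2\delta^{1/2}\le1/L$. So the slab
$[\frac{j-1}L,\frac jL]\times[0,1]^{d-1}$ can be covered by at most
$1/(L\delta^dB^{jd})$ closed cubes of side $2\delta B^j$. For each such cube
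$I$, the set $I+\Z^d$ is a union of $B^{jd}$ translates of $I+B^j\Z^d$, and
each translate has the form $\{x:\|B^{-j}x-y\|\le\delta\}$. Thus we obtain a
covering in which each of the frequencies $B^{-1},\dots,B^{-L}$ is used at most
$1/(L\delta^d)$ times.
\end{proof}

Theorems \ref{sharp} and \ref{uniform} require two different refinements of
this construction. For the first we replace the slabs by sets defined through
patterns of digits. The recursion in the next lemma is the one governing the
critical case of the local lemma on a line; see Shearer \cite{Sh} and Liggett,
Schonmann and Stacey \cite{LSS}. The sets are a position-dependent analogue of
unavoidable sets of words \cite{My}.

\begin{lem}\label{marks}
For every $r\in\N$ there is $J\in\N$ with the following property. For each
integer $P\ge2$ there are sets $C_1,\dots,C_J\subset[0,1)$, each a disjoint
union of intervals of length $P^{-r-1}$, such that
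$$
|C_j|\le\frac1{er}+\frac1P\qquad\text{and}\qquad
\R=\bigcup_{j=1}^J\{x:P^{j-1}x\in C_j+\Z\}\,.
$$
\end{lem}

\begin{proof}
Let $p=1/(er)$. Put $w_n=0$ for $n\le0$, and define
$$
w_n=p\prod_{i=1}^r(1-w_{n-i})^{-1}
$$
for $n\ge1$, as long as all the preceding terms are less than $1$. By induction
$(w_n)$ is nondecreasing. If it stayed below $1$, its limit $w$ would satisfy
$w(1-w)^r=p$. This is impossible, because
$$
\max_{0\le w\le1}w(1-w)^r=\frac1r\Big(\frac r{r+1}\Big)^{r+1}<p\,.
$$
Let $J$ be the first index with $w_J\ge1$. Put $x_1=1$, and $x_j=w_{J+1-j}$ for
$j\ge2$. Then $x_j=0$ for $j>J$, and
\begin{equation}\label{eq:marks}
x_j\prod_{i=1}^r(1-x_{j+i})\le p\qquad\text{for all }j\,.
\end{equation}

Expand the fractional part of $x$ in base $P$, and call the $j$th digit
{\sl marked\/} if it is less than $\lceil x_jP\rceil$. The first digit is
always marked, and no digit after the $J$th is. By considering the last marked
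digit we see that, for some $j\le J$, the $j$th digit is marked and the next
$r$ digits are not. This condition on $x$ has the form $P^{j-1}x\in C_j+\Z$,
where $C_j$ is a union of $P$-adic intervals of length $P^{-r-1}$. By
\eqref{eq:marks},
$$
|C_j|\le\Big(x_j+\frac1P\Big)\prod_{i=1}^r(1-x_{j+i})\le p+\frac1P\,.
\qedhere
$$
\end{proof}

The second refinement concerns the splitting of $\Z$ into residue classes. In
Lemma \ref{simple} all classes at a given stage have the same modulus, and this
is what creates large clusters. The next lemma spreads the moduli out.

We will use three standard estimates. For an integer $q\ge2$ let
$$Z(t)=\sum_{q<s\le2q}s^{it}\,.$$
The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives
\begin{equation}\label{eq:KL}
|Z(t)|\ll q/(1+|t|)\qquad(|t|\le q)\,.
\end{equation}
Vinogradov's estimate for zeta sums, see \cite[Theorem 2]{Fo}, gives for each
$u\ge2$ a number $c=c(u)>0$ with
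\begin{equation}\label{eq:Vin}
|Z(t)|\ll q^{1-c}\qquad(q\le|t|\le q^u)\,.
\end{equation}
Finally, by the mean value theorem for Dirichlet polynomials
\cite[Theorem 9.1]{IK}, for all complex numbers $b_n$,
\begin{equation}\label{eq:MV}
\int_{-T}^T\Big|\sum_{n\le X}b_nn^{it}\Big|^2dt\ll(T+X)\sum_{n\le X}|b_n|^2\,.
\end{equation}

\begin{lem}\label{partitions}
For every integer $u\ge2$ there is $C_0>0$ with the following property. For
each $q\in\N$ there are partitions $\Pi_1,\dots,\Pi_q$ of $\Z$ into residue
classes, with all moduli in $(q^u,(2q)^u]$, such that any interval of length
$q$ contains the moduli of at most $C_0q^2$ classes. Here the classes of all
$q$ partitions are counted together, with repetitions.
\end{lem}

\begin{proof}
We may assume that $q\ge2$. Implied constants depend only on $u$. A
{\sl word\/} is a sequence $\sbf$ of at most $u$ integers from $(q,2q]$. Let
$\pi(\sbf)$ be the product of its entries. For $\sbf$ of length $u$, let
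$\rho(\sbf)$ be the number of words $\sbf'$ of length $u$ with
$|\pi(\sbf)-\pi(\sbf')|\le q$. We first show that, for some $C_1=C_1(u)$,
\begin{equation}\label{eq:pairs}
\sum_{\sbf}\rho(\sbf)\le C_1q^{u+1}\,.
\end{equation}

Put $T=q^{u-1}$. Each pair counted in \eqref{eq:pairs} satisfies
$|\log\pi(\sbf)-\log\pi(\sbf')|\le1/T$. The function
$$
\lambda\mapsto\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{it\lambda}dt
=\Big(\frac{\sin(T\lambda/2)}{T\lambda/2}\Big)^2
$$
is nonnegative, and is at least $1/2$ for $|\lambda|\le1/T$. Therefore
$$
\sum_{\sbf}\rho(\sbf)\le\frac2T\int_{-T}^T|Z(t)|^{2u}dt\,.
$$
By \eqref{eq:KL}, the range $|t|\le q$ contributes $O(q^{2u})$ to the integral.
The coefficients of the Dirichlet polynomial $Z^{u-1}$ are nonnegative, have
sum $q^{u-1}$, and are $O(q^c)$ by the divisor bound. Hence, by \eqref{eq:Vin}
and \eqref{eq:MV}, the remaining range contributes
$$
\ll q^{2-2c}\int_{-T}^T|Z(t)|^{2u-2}dt
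\ll q^{2-2c}\cdot q^{u-1}\cdot q^{u-1+c}\le q^{2u}\,.
$$
This proves \eqref{eq:pairs}.

Call a word of length $u$ {\sl good\/} if $\rho(\sbf)\le2^uC_1q$. By
\eqref{eq:pairs}, the proportion of such words which are not good is less than
$2^{-u}$. Call a shorter word good if at least half of its $q$ extensions by
one entry are good. By downward induction on $i$, if a word of length $i$ is
not good, then a proportion at least $2^{i-u}$ of its completions to length $u$
are not good. It follows that the empty word is good.

Now start with $q$ copies of $\Z$, each labelled by the empty word, and refine
them in $u$ steps. A class labelled by $\sbf$ will have modulus $\pi(\sbf)$,
and all labels will be good. At each step, distribute the classes labelled by
$\sbf$ as evenly as possible among the good extensions $(\sbf,s)$. Split each
class assigned to $(\sbf,s)$ into $s$ classes modulo $\pi(\sbf)s$, and label
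these by $(\sbf,s)$. If $N_i$ is the largest number of classes sharing a label
of length $i$, then $N_0=q$ and
$$
N_{i+1}\le2q\lceil2N_i/q\rceil\le4N_i+2q\,.
$$
So $N_u\le6^uq$.

After $u$ steps each copy of $\Z$ is partitioned into classes with moduli in
$(q^u,(2q)^u]$. Suppose that an interval of length $q$ contains the modulus of
a class with label $\sbf$. Then it contains $\pi(\sbf')$ for at most
$\rho(\sbf)\le2^uC_1q$ words $\sbf'$ of length $u$. Thus we can take
$C_0=12^uC_1$.
\end{proof}

\section{Proofs}\label{proofs}

Theorem \ref{sharp} follows at once from a statement which also covers real
sequences and moving targets.

\begin{thm}\label{precise}
Fix $Q>1$ and $\lambda>0$, and put
$$
\delta=\frac{\lambda\log Q}{2e\,M\log M}\,.
$$
The following hold for all sufficiently large $M$.
\begin{itemize}
\item[(a)] If $\lambda<1$, then for every $(M,Q)$-lacunary sequence $(t_k)$ and
all real $y_k$ there is $\theta\in\R$ with $\|t_k\theta-y_k\|\ge\delta$ for
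all $k$.
\item[(b)] If $\lambda>1$, then $\R$ has an $(M,Q,\delta)$-covering, and hence
$\kappa(M,Q)\le\delta$.
\end{itemize}
\end{thm}

\begin{proof}
All asymptotic relations refer to $M\to\infty$. We have
\begin{equation}\label{eq:asymp}
\frac{2e\,\delta M\log(1/\delta)}{\log Q}\to\lambda\,.
\end{equation}
For (a), fix $0<\eta\le1$ with $(1+\eta)^2\lambda<1$. By \eqref{eq:asymp} the
left side of \eqref{eq:alice} tends to $(1+\eta)^2\lambda$, so Proposition
\ref{alice} applies.

For (b), fix $r\in\N$ with $(r+4)/r<\lambda$, and put
$$
P=\lfloor\delta^{-1/(r+4)}\rfloor,\qquad\ell=P^{-r-1}\,.
$$
Let $C_1,\dots,C_J$ be as in Lemma \ref{marks}. Define integers $m_1=P$ and
$m_{i+1}=\lfloor Qm_i\rfloor+1$, and let $g$ be the number of indices $i$ with
$Qm_i<P^2$. Since $m_{i+1}\le(Q+1/P)m_i$,
\begin{equation}\label{eq:g}
g\ge\frac{\log(P/Q)}{\log(Q+1/P)}
=(1+o(1))\frac{\log(1/\delta)}{(r+4)\log Q}\,.
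\end{equation}
Our frequencies will be
$$
t_{j,i}=P^{j-1}/m_i\qquad(1\le j\le J,\ 1\le i\le g)\,.
$$
We have $QP^{j-3}<t_{j,i}\le P^{j-2}$ and $m_{i+1}>Qm_i$. So any two of these
frequencies differ by a factor greater than $Q$, and it is enough to construct
a covering which uses each of them at most $M$ times.

Let $I$ be one of the intervals of length $\ell$ which make up $C_j$, and let
$1\le i\le g$. The condition $P^{j-1}x\in I+\Z$ says that
$t_{j,i}x\in(I+\Z)/m_i$. Modulo $1$ the latter set consists of $m_i$ arcs of
length $\ell/m_i$. The number of closed arcs of radius $\delta$ needed to cover
it is at most
\begin{equation}\label{eq:cost}
m_i\left\lceil\frac\ell{2\delta m_i}\right\rceil
\le\frac\ell{2\delta}+P^2\le\frac\ell{2\delta}\Big(1+\frac2P\Big)\,,
\end{equation}
where we used $\delta P^{r+4}\le1$. Taking the centres of these arcs as
targets, we cover $\{x:P^{j-1}x\in I+\Z\}$ with the single frequency $t_{j,i}$.

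For each $j$, distribute the $|C_j|/\ell$ intervals of $C_j$ as evenly as
possible among the $g$ values of $i$, and cover each of them in this way. By
Lemma \ref{marks} all of $\R$ is then covered. By \eqref{eq:g},
\eqref{eq:cost} and \eqref{eq:asymp}, the number of times a given frequency is
used is at most
\begin{align*}
\Big(\frac{|C_j|}{g\ell}+1\Big)\frac\ell{2\delta}\Big(1+\frac2P\Big)
&\le(1+o(1))\,\frac{r+4}r\cdot\frac{\log Q}{2e\,\delta\log(1/\delta)}\\
&=(1+o(1))\,\frac{r+4}{r\lambda}\,M\,.
\end{align*}
This is less than $M$ when $M$ is large. The last assertion of (b) follows from
Lemma \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Put $\beta=Q-1$, so that $M^{-A}\le\beta\le1$ and $\log Q\ge\beta\log2$. All
constants below depend only on $A$.

For the lower bound, apply Proposition \ref{alice} with $\eta=1$ and
$\delta=c\beta/(M\log M)$, where $c>0$ is small. Then
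$$
D\ll\frac M\beta\log\frac2\delta
\ll\frac M\beta\Big(\log M+\log\frac1c\Big)\,.
$$
Hence $\delta D\ll c\,(1+\log(1/c))$, and \eqref{eq:alice} holds if $c$ is
small enough.

For the upper bound we may assume that $M$ is large, since $\kappa(M,Q)\le1/2$
and $\beta\ge M^{-A}$. Fix an integer $u\ge4A+1$, and let
$q=\lceil\beta^{-1/(u-1)}\rceil$. Then
\begin{equation}\label{eq:q}
1\le\beta q^{u-1}\le2^{u-1}\qquad\text{and}\qquad q\le2M^{1/4}\,.
\end{equation}
Let $C_0$ and $\Pi_1,\dots,\Pi_q$ be as in Lemma \ref{partitions}, and put
$$
B=2^{u+1},\quad L=\left\lfloor\frac{\log M}{2\log B}\right\rfloor,\quad
\delta=\frac{3\cdot2^uC_0\,\beta}{ML},\quad N=\frac1{2\delta Lq^u}\,.
$$
By \eqref{eq:q} we have $N\gg M/q\gg M^{3/4}$. So for large $M$,
\begin{equation}\label{eq:N}
N\ge q\qquad\text{and}\qquad N\ge M^{1/2}\ge B^L\,.
\end{equation}
In view of Lemma \ref{transfer}, it suffices to construct an
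$(M,Q,\delta)$-covering of $\R$.

At stage $j$, where $1\le j\le L$, we cover $[\frac{j-1}L,\frac jL]+\Z$. Cut
the interval $[\frac{j-1}L,\frac jL]$ into $\lceil N/B^j\rceil$ pieces of
length at most $2\delta B^jq^u$. Consider all pairs $(I,b)$, where $I$ is a
piece and $0\le b<B^j$ is an integer. By \eqref{eq:N} there are at most $2N$
such pairs, and we can assign one of $\Pi_1,\dots,\Pi_q$ to each pair so that
no partition is assigned more than $3N/q$ times. If $\Pi$ is assigned to
$(I,b)$, then
$$
I+b+B^j\Z=\bigcup_{a+m\Z\in\Pi}\big(I+b+B^ja+B^jm\Z\big)\,.
$$
Since $|I|\le2\delta B^jm$, each set on the right is contained in
$\{x:\|x/(B^jm)-y\|\le\delta\}$ for a suitable $y$. Include the pair
$(1/(B^jm),y)$ in the list. The sets corresponding to all these pairs cover
$\R$.

It remains to count the pairs with frequency in $[t,Qt]$. At stage $j$ the
reciprocals of the frequencies lie in $(B^jq^u,B^j(2q)^u]$. Frequencies from
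different stages therefore differ by a factor greater than $2\ge Q$, and only
one stage contributes. The corresponding moduli $m$ lie in an interval of
length at most $\beta(2q)^u$. By \eqref{eq:q}, this interval is covered by at
most $2^{u+1}\beta q^{u-1}$ intervals of length $q$. By Lemma \ref{partitions},
the number of pairs in question is at most
$$
\frac{3N}q\cdot C_0q^2\cdot2^{u+1}\beta q^{u-1}
=\frac{3\cdot2^uC_0\,\beta}{\delta L}=M\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
We apply Theorem \ref{uniform} with $A=2/a$, twice.

A sequence satisfying \eqref{eq:rate} is $(M,Q)$-lacunary with
$M=\lceil\vre^{-a}\rceil$ and $Q=(1+\vre)^M$. Conversely, let
$M=\lfloor\vre^{-a}\rfloor$ and $Q=(1+\vre)^{2M}$. Then every $(M,Q)$-lacunary
sequence satisfies \eqref{eq:rate}, because $\lfloor l/M\rfloor\ge l/(2M)$ for
$l\ge M$.

In both cases, for small $\vre$, we have $1+M^{-A}\le1+\vre\le Q\le2$. Moreover
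$Q-1\asymp M\vre$ and $\log M\asymp a\log(1/\vre)$. Hence in both cases
$\kappa(M,Q)\asymp\vre/\log(1/\vre)$, with constants depending only on $a$.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Several rotations}
Define $\kappa_d(M,Q)$ as in \eqref{eq:kappaS} and \eqref{eq:kappa}, but with
$\theta\in\T^d$. The next statement shows that the largest cube around $0$
which can always be avoided has volume of order $1/(M\log M)$ in every
dimension.

\begin{prop}\label{higher}
For fixed $d$ and $Q$, one has $\kappa_d(M,Q)\asymp(M\log M)^{-1/d}$ as
$M\to\infty$.
\end{prop}

\begin{proof}
Let $S$ be $(M,Q)$-lacunary. By Theorem \ref{precise}(a) there is $x$ with
$\|nx\|\ge\delta_1$ for all $n\in S$, where $\delta_1\asymp1/(M\log M)$. Put
$b=\lceil\delta_1^{-1/d}\rceil$ and $\theta=(x,bx,\dots,b^{d-1}x)$. If
$\|n\theta\|<1/(2b)$, then $\|b^{i+1}nx\|=b\|b^inx\|$ for $0\le i<d$, whence
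$\|nx\|<b^{-d}\le\delta_1$. So $\|n\theta\|\ge1/(2b)$ for all $n\in S$, which
is the lower bound.

By Lemma \ref{simple}, $\R^d$ has an $(M,Q,\delta)$-covering $(t_k,y_k)$ with
integer frequencies and $\delta\ll(M\log M)^{-1/d}$. We claim that for every
closed subgroup $H\subset\T^d$ and every $N$ there is a finite
$(M,Q)$-lacunary set $S$ of integers greater than $N$ such that
$\min_{n\in S}\|n\theta\|<3\delta$ for all $\theta\in H$. The case $H=\T^d$ is
the upper bound. Descending chains of closed subgroups of $\T^d$ terminate, so
we may assume the claim for all proper closed subgroups of $H$.

Take a continuous function $f\ge0$ on $H$, with integral $1$ and support in
$\{\|x\|<\delta\}$. Approximate it uniformly to within $1/3$ by a trigonometric
polynomial, and let $H_1,\dots,H_v$ be the kernels of the nontrivial characters
which occur. If $\theta_0\in H$ lies in none of them, then $f$ has positive
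average on every coset of $\overline{\Z\theta_0}$. Thus every point of $H$ is
at distance less than $\delta$ from $\Z\theta_0$.

Apply the claim to $H_1,\dots,H_v$ in turn, each time starting beyond $Q$ times
the largest integer used so far. The points $\theta\in H$ with
$\|n\theta\|\ge3\delta$ for all integers $n$ used form a compact set $X$, which
misses every $H_i$. Discard the pairs for which $y_k$ is at distance greater
than $\delta$ from $H$; the others still cover $H$. For $\theta_0\in X$ and
each remaining $k$ there is $a_k\in\Z$ with $\|a_k\theta_0+y_k\|<2\delta$. The
proof of Lemma \ref{transfer} now applies to $X$, with $\eta=2\delta$, since
$R\theta\in H$ for all $R\in\N$ and $\theta\in X$. This proves the claim.
\end{proof}

\subsection{Colourings}
Join two integers when their difference belongs to $\pm S$. If
$\|n\theta\|\ge1/r$ for all $n\in S$, then Katznelson's colouring
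$m\mapsto\lfloor r\{m\theta\}\rfloor$ of this graph is proper. By Theorem
\ref{sharp}, for $(M,Q)$-lacunary sets this criterion always succeeds with
$(2e+o(1))M\log M/\log Q$ colours, and that number cannot be lowered. We make
no claim about colourings which do not come from rotations.

\subsection{The case $M=1$}\label{endpoint}
Our upper bounds do not reach $\kappa(1,1+\vre)$, since our coverings use each
frequency many times. Corollary \ref{rate} shows that any improvement on the
order $\vre/\log(1/\vre)$ has to use the growth of the sequence over stretches
of $\vre^{-o(1)}$ terms. Lemma \ref{transfer} does hold for $M=1$. Hence a
proof that $\kappa(1,1+\vre)\gg\vre$ would also have to exclude
$(1,1+\vre,\delta)$-coverings with $\delta=o(\vre)$ and arbitrary targets.

\end{document}
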